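# A short proof of Janzer's theorem on maximal $k$-wise intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janzer proved that for every $k\ge3$ there is a maximal $k$-wise intersecting family on $[n]$ of size $O_k(2^{n/(k-1)})$. We give a three-paragraph proof in which maximality is never verified. Instead, we show that every maximal extension of a certain small family is small. The same method, applied to a new construction, shows that the minimum size is $\Theta(k\,2^{n/(k-1)})$ for all $n>k\ge 3$, with absolute implied constants.

## 1. Introduction

A family of subsets of $[n]=\{1,\dots,n\}$ is *$k$-wise intersecting* if any $k$ of its members, not necessarily distinct, have a common element. It is *maximal* if no further subset of $[n]$ can be added without losing this property. Erdős and Kleitman [2] asked for the minimum size $f_k(n)$ of a maximal $k$-wise intersecting family.

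**Previous results.** Hendrey, Lund, Tompkins and Tran [3] proved that
$$c_k2^{n/(k-1)}\le f_k(n)\le d_k2^{n/\lceil k/2\rceil}$$
for some constants $c_k,d_k>0$. They determined $f_3(n)$ for large even $n$, and their joint paper with Balogh, Chen and Luo [1] covers all large $n$. Janzer [4] showed that the lower bound has the right order for every fixed $k$.

**Theorem 1 (Janzer).** *For each $k\ge3$ there is a constant $C_k$ such that $f_k(n)\le C_k2^{n/(k-1)}$ for all $n$.*

When $n\ge2(k-1)$ is a multiple of $k-1$, Janzer's family has size
$$(k-1)2^{k-3}\,2^{n/(k-1)}-(k-2)(2^{k-1}-1).\tag{1}$$
I know of no other proof of Theorem 1, and no better general upper bound, in the literature.

**What is new.** The main contribution is a simpler proof of Theorem 1, given in full in Section 2.

The proof in [4] describes the whole family and checks in two cases that it is $k$-wise intersecting. It then proves maximality by dividing the non-members into five cases and showing that these cases are exhaustive. We keep only a generating subfamily of Janzer's example and extend it arbitrarily to a maximal family. The intersection property becomes one application of the pigeonhole principle, and maximality is automatic. The size bound follows from a single observation about pairs of points. The underlying example is Janzer's, and the cover used in that observation is essentially the one in his third case. The rest of the case analysis is no longer needed.

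The method also applies to constructions whose maximal extensions we never describe. In Section 3 we use one such construction to reduce the dependence on $k$ from exponential, as in (1), to linear. This is best possible.

**Theorem 2.** *For all $n>k\ge3$,*
$$\tfrac16\,k\,2^{n/(k-1)}\ \le\ f_k(n)\ \le\ 2^{34}\,k\,2^{n/(k-1)}.$$

The upper bound is the new part, and its constant has not been optimised. If $n\le k$, all members of a $k$-wise intersecting family share a point, so $f_k(n)=2^{n-1}$. Thus $f_k(n)$ is determined up to an absolute constant factor for all $n$ and all $k\ge3$.

## 2. The short proof

Throughout the paper, $r=k-1$. As in [3, 4], we pass to complements. Call a family *good* if no $r+1$ of its members, not necessarily distinct, cover $[n]$. Then $f_k(n)$ is the minimum size of a maximal good family.

**Proof of Theorem 1.** We show that $C_k=4^r$ works. If $n<2r$, every family has at most $2^n<4^r$ members, so assume $n\ge2r$. Let $S=\{1,\dots,r\}$, and split $[n]\setminus S$ as evenly as possible into *blocks* $B_1,\dots,B_r$. These are non-empty and have size at most $n/r$. The *seeds of type $i$* are the sets
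$$B_i\qquad\text{and}\qquad G_x=(B_i\cup S)\setminus\{x,i\}\quad(x\in B_i).$$

*The seeds form a good family.* Suppose that $r+1$ seeds cover $[n]$. Only seeds of type $j$ meet $B_j$, so all $r$ types occur. Hence, for some $i$, every type $j\ne i$ occurs exactly once. The lone seed of type $j$ must contain $B_j$, so it equals $B_j$. But then the point $i\in S$ is uncovered, since it lies in no block and in no seed of type $i$.

*Every good extension is small.* Extend the seeds to a maximal good family $\mathcal F$. No $X\in\mathcal F$ contains points $x,y$ from different blocks, for otherwise $X$, $G_x$, $G_y$ and the other $r-2$ blocks would cover $[n]$. So every member of $\mathcal F$ is a subset of some $B_i\cup S$, and
$$|\mathcal F|\le r\,2^{r+n/r}\le4^r\,2^{n/r}.\qquad\blacksquare$$

Nothing below is needed for Theorem 1.

**Remark.** The exact value (1) can also be recovered, because every $X\in\mathcal F$ is a subset of a seed.

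Indeed, $X\not\supseteq S$, or else $X$ and the $r$ blocks cover $[n]$. So if $X$ meets no block, it lies in some $G_x$. Now let $x\in X\cap B_i$. Then $i\notin X$, or else $X$, $G_x$ and the other $r-1$ blocks cover $[n]$. Hence $X\subseteq G_y$ for any $y\in B_i\setminus X$. If there is no such $y$, then $X=B_i$: given $j\in X\cap S$, we could cover $[n]$ by $X$, any $G_z$ with $z\in B_j$, and the $r-1$ blocks other than $B_i$.

A maximal good family is closed under taking subsets, so $\mathcal F$ consists exactly of the subsets of seeds. If $r\mid n$, their number is $(2^r-1)+r+r(2^{n/r-1}-2)2^{r-1}$, which equals (1).

## 3. The dependence on $k$

We prove Theorem 2. The upper bound uses the same observation as before:

> $(*)$ If $r$ seeds cover $[n]\setminus\{x,y\}$, then in any good family containing the seeds, no member contains both $x$ and $y$.

For $r\le4$, the upper bound follows from Section 2. In Sections 3.1 and 3.2 we therefore assume $r\ge5$.

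### 3.1. The upper bound for $n\ge11r$

The factor $2^r$ in Section 2 arises because a seed can use almost all of $S$. We now arrange that each seed uses at most $20$ points outside its block.

**Construction.** We identify $[n]$ with the edge set of a multigraph on the vertex set $\mathbb Z_r$. For each $h=1,\dots,r-2$, place a copy of $K_5$ on $\{h,h+1,\dots,h+4\}$. Use parallel edges so that these copies, which we call the *cliques*, are edge-disjoint. This accounts for $10(r-2)$ edges. Distribute the remaining edges as evenly as possible as loops. Each vertex then has between $1$ and $n/r$ loops, and at most $20$ other edges.

A *cell* is either a clique or a single loop, so the cells partition the edges. For each vertex $i$ and each cell $C$ incident with $i$, define a seed of type $i$ by
$$G(i,C)=\{\text{edges incident with }i\text{ that are not in }C\}.$$

**The seeds form a good family.** Suppose that $r+1$ seeds cover all the edges. The loops at $i$ lie only in seeds of type $i$, so every type occurs. Hence at least $r-1$ types occur exactly once. For each such type $i$, the lone seed $G(i,C)$ contains all loops at $i$, so $C$ is a clique. There are only $r-2$ cliques, so two of these lone seeds are $G(i,C)$ and $G(j,C)$ with the same $C$. Then the edge $ij$ of $C$ is uncovered, a contradiction.

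Extend the seeds to a maximal good family $\mathcal F$.

**Any two edges of a member of $\mathcal F$ share a vertex or a cell.** Let $x,y$ be vertex-disjoint edges in different cells, and let $a\in\{0,1,2\}$ be the number of them that are not loops. Assign each end of $x$ to the cell of $x$, and each end of $y$ to the cell of $y$. This leaves $r-2-a$ unassigned vertices and $r-2-a$ unused cliques. We claim that these can be matched, each vertex to a clique containing it.

For a non-empty proper subset $T$ of $\mathbb Z_r$, the set $T\cup(T+1)$ is strictly larger than $T$. Applying this four times shows that any $t\ge1$ cliques together contain at least $\min(r,t+4)$ vertices. So any $t\ge1$ unused cliques contain at least
$$\min(r,t+4)-(2+a)\ge t$$
unassigned vertices. This is the condition in Hall's marriage theorem, so the matching exists.

Every vertex $i$ is now assigned to an incident cell $C_i$. The $r$ seeds $G(i,C_i)$ miss an edge only if all its ends are assigned to its own cell. This happens only for $x$ and $y$. By $(*)$, no member of $\mathcal F$ contains both.

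**Counting.** A member of $\mathcal F$ containing a loop at $i$ consists of edges incident with $i$. So at most $r\,2^{n/r+20}$ members contain a loop.

A non-empty member without loops contains one of the $10(r-2)$ clique edges, say $uv$. There are then at most $41$ candidates for its other edges: $19$ at $u$, $19$ at $v$, and $3$ more in the same clique. Including the empty set, at most $10r\,2^{41}$ members have no loop. Since $n/r\ge11$,
$$|\mathcal F|\le r\,2^{n/r+20}+10r\,2^{41}\le2^{34}\,r\,2^{n/r}.$$

### 3.2. The upper bound for $k<n<11r$

In this range the construction from disjoint cubes in [1, 3] suffices. Put $q=\lceil k/2\rceil$. If $k$ is even, set aside one point as a singleton part. Split the remaining points as evenly as possible into $q$ parts. Since $k<n<22q$, these $q$ parts have sizes between $2$ and $22$. The seeds are their proper subsets, together with the singleton part if there is one.

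Covering one of the $q$ parts takes two seeds, and covering the singleton takes one. So covering $[n]$ takes $k+1$ seeds, and the seeds form a good family. Deleting a point from a part lowers the number of seeds needed for that part by one. Hence, if $x$ and $y$ lie in different parts, then $k-1=r$ seeds cover $[n]\setminus\{x,y\}$.

By $(*)$, every member of a maximal good extension lies within one part. The extension therefore has at most $(q+1)2^{22}\le2^{22}k$ members.

### 3.3. The lower bound

This is the counting argument behind the lower bound of [1, 3], with the constant made explicit. Let $\mathcal F$ be a maximal good family of size $m$. It is closed under taking subsets. It also contains at most one set from each complementary pair, so it has at least $2^{n-1}$ non-members.

If $X\notin\mathcal F$, then by maximality $[n]\setminus X$ is covered by at most $r$ members. Passing to subsets, it is the union of at most $r$ members. Therefore
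$$2^{n-1}\le\sum_{j=0}^{r}\binom mj.$$
The sum is at most $2^m$, so $m\ge n-1\ge r$. The standard estimate $\sum_{j\le r}\binom mj\le(em/r)^r$ now gives
$$m\ge\frac re\,2^{(n-1)/r}\ge\frac{2k}{3e\sqrt2}\,2^{n/r}\ge\frac k6\,2^{n/r}.$$
This completes the proof of Theorem 2. $\blacksquare$
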